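\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\Tr}{\mathcal T}
\newcommand{\one}{\vec{\mathbf 1}}
\DeclareMathOperator{\crk}{cr}

\title[Optimal Riemann-Roch Inequalities for Sub-Lattices of $A_n$]{Optimal Riemann-Roch Inequalities \\ for Sub-Lattices of the Root Lattice $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini and Manjunath proved that a reflection invariant sub-lattice of $A_n$ satisfies the Riemann-Roch formula up to an error which ranges over an interval of length $3(g_{max}-g_{min})$. We prove a Riemann-Roch inequality with no hypothesis on the lattice: for every proper full-rank sub-lattice of $A_n$, a suitable canonical point confines the error to an interval of length $\lceil 5g_{max}/8\rceil-1$. This is best possible for every value of $g_{max}$. For reflection invariant lattices we reduce the length to $g_{max}-g_{min}$, and for uniform lattices we obtain $\lfloor g_{max}/2\rfloor$. Both bounds are again attained. We also give a sub-lattice of $A_3$ which has a Riemann-Roch formula but is not the Laplacian lattice of a regular digraph.
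\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann-Roch theorem of Baker and Norine~\cite{BN} for a finite graph is a statement about the lattice spanned by the rows of its Laplacian. Amini and Manjunath~\cite{AM} studied the same statement for an arbitrary full-rank sub-lattice of the root lattice $A_n$. They showed that it holds exactly when the lattice has two properties, uniformity and reflection invariance, and that the second property alone gives an approximate formula. In this paper we determine how large the error in the formula can be when either property, or both, is dropped.

\subsection{Linear Systems and the Rank Function}
The degree of a point of $\Z^{n+1}$ is the sum of its coordinates, and $A_n$ is the group of points of degree zero. Let $L\subseteq A_n$ be a sub-lattice of rank $n$. We write $D\sim D'$ if $D-D'\in L$, and call $E$ \emph{effective} if $E\geq0$ coordinate-wise. In the language of chip-firing, a point is \emph{winning} if it is equivalent to an effective point, and \emph{losing} otherwise. The \emph{rank} of $D$ is
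\[ r(D)=\min\{\,\deg(E)\ :\ E\geq 0,\ D-E \text{ is losing}\,\}-1 .\]

Let $\N$ be the set of losing points which are maximal for the coordinate-wise order. Up to sign, these are the extremal points of the Sigma-Region of~\cite{AM}.\footnote{In~\cite{AM} extremal points are introduced as local minima of the degree. The set used in the proofs there, and identified with the critical points, is the set of minimal points of the Sigma-Region. This agrees with the definition in~\cite{AB}.} The \emph{min-genus} and the \emph{max-genus} of $L$ are
\[ g_{min}=1+\min_{\nu\in\N}\deg(\nu),\qquad g_{max}=1+\max_{\nu\in\N}\deg(\nu).\]
The lattice is \emph{uniform} if $g_{min}=g_{max}$. It is \emph{reflection invariant} if the projection of $\N$ along $\one=(1,\dots,1)$ is centrally symmetric. Equivalently, there is a point $Z\in\Z^{n+1}$ such that every $\nu\in\N$ has a partner $\bar\nu\in\N$ with
\begin{equation}\label{eq:refl}
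\nu+\bar\nu\in Z+\Z\one .
\end{equation}

\subsection{The Defect of a Lattice}
For $K,D\in\Z^{n+1}$ put
\[F_K(D)=r(K-D)-r(D)+\deg(D).\]
A Riemann-Roch formula with canonical point $K$ says that $F_K$ is constant. In general $F_K$ is bounded (see Proposition~\ref{prop:window}), and
\begin{equation}\label{eq:sym}
F_K(D)+F_K(K-D)=\deg(K),
\end{equation}
so its values are symmetric about $\frac12\deg(K)$.

\begin{defi}
The \emph{defect} of $L$ is $\delta(L)=\min_{K}\,(\max F_K-\min F_K)$. Thus $\delta(L)$ is the least integer for which some $K\in\Z^{n+1}$ satisfies
\[\bigl|\,r(D)-r(K-D)-\deg(D)+\tfrac12\deg(K)\,\bigr|\ \le\ \tfrac12\,\delta(L)\qquad\text{for all }D\in\Z^{n+1}.\]
\end{defi}

\subsection{Known Riemann-Roch Inequalities}
The main theorem of~\cite{AM} reads as follows.

\begin{theo}[Amini-Manjunath~\cite{AM}]\label{theo:AM}
If $L$ is reflection invariant, there is a point $K$ with
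\[3g_{min}-2g_{max}-1\ \le\ F_K\ \le\ g_{max}-1 .\]
In particular $\delta(L)\le 3(g_{max}-g_{min})$. Moreover, $\delta(L)=0$ if and only if $L$ is uniform and reflection invariant.
\end{theo}

Asadi and Backman~\cite{AB} extended this theorem, with an interval of the same length, to lattices orthogonal to any positive vector. They also showed that the two properties are independent. When the sum $\nu+\bar\nu$ in~\eqref{eq:refl} does not depend on $\nu$, the lower bound improves to $g_{min}-1$. This was observed in~\cite[Section 5.1]{AM}, and in the setting of monomial ideals by Manjunath and Sturmfels~\cite{MS}.

A digraph is \emph{regular}, or Eulerian, if each vertex has equal in-degree and out-degree. For the Laplacian lattice of a connected regular digraph with $m$ arcs, Hujter and T\'othm\'er\'esz~\cite{HT} proved $f-n-1\le F_K\le m-f-n-1$ for an explicit $K$, where $f$ is the minimum size of a feedback arc set. They showed that this can fail without regularity. For an arbitrary lattice, we know of no earlier bound beyond the elementary $\delta(L)\le g_{max}$.

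\subsection{Optimal Bounds for the Defect}
Our main result makes no assumption on the lattice. The only case left out is $g_{max}=0$, where $L=A_n$ and $\delta(L)=0$.

\begin{theo}[Riemann-Roch inequality for all lattices]\label{theo:all}
Every full-rank sub-lattice $L$ of $A_n$ with $g_{max}\geq1$ satisfies
\[\delta(L)\ \le\ \Bigl\lceil \frac{5g_{max}}{8}\Bigr\rceil-1 .\]
For every integer $g\geq1$, equality holds for some lattice with $g_{max}=g$.
\end{theo}

Under the hypothesis of Theorem~\ref{theo:AM}, the length of the interval can be divided by three.

\begin{theo}[Reflection invariant lattices]\label{theo:refl}
If $L$ is reflection invariant, there is a point $K$ of degree $g_{min}+g_{max}-2$ such that, for all $D\in\Z^{n+1}$,
\[g_{min}-1\ \le\ r(K-D)-r(D)+\deg(D)\ \le\ g_{max}-1,\]
and both bounds are attained. In particular $\delta(L)\le g_{max}-g_{min}$. For all integers $2\le e\le k$, there is a reflection invariant lattice with $g_{min}=k$, $g_{max}=k+e$ and $\delta(L)=e$.
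\end{theo}

If $g_{max}-g_{min}\le1$, the equality $\delta(L)=g_{max}-g_{min}$ holds for every reflection invariant lattice, by the last assertion of Theorem~\ref{theo:AM}. The next theorem treats the remaining case. It shows in particular that, without reflection invariance, no function of $g_{max}-g_{min}$ bounds the defect.

\begin{theo}[Uniform lattices]\label{theo:unif}
If $L$ is uniform of genus $g\geq1$, then $\delta(L)\le\lfloor g/2\rfloor$. For every $g\geq1$, equality holds for some uniform lattice of genus $g$.
\end{theo}

Finally, it was conjectured in~\cite{AM} that a lattice with a Riemann-Roch formula is the Laplacian lattice of an oriented multi-graph. If all strongly connected digraphs are allowed, this is true of every full-rank lattice, by a theorem of Perkinson, Perlman and Wilmes~\cite{PPW} (see also~\cite[Section 5.1]{HT}). The digraphs considered in~\cite{AM} are the regular ones, and it is shown there that they account for all full-rank sub-lattices of $A_2$. For regular digraphs the conjecture fails in the next dimension.

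\begin{theo}\label{theo:conj}
The lattice $\{z\in A_3 : z_0\equiv z_1 \text{ and } z_2\equiv z_3 \pmod 3\}$ has a Riemann-Roch formula, and it is not the Laplacian lattice of a regular digraph.
\end{theo}

\subsection{Organisation of the Paper}
Section~\ref{sec:prel} translates the rank function into a statement about sumsets in the Picard group. It contains a Clifford inequality valid for all lattices and a criterion which describes the range of $F_K$. The inequality of Theorem~\ref{theo:refl} is proved in Section~\ref{sec:refl}, and those of Theorems~\ref{theo:all} and~\ref{theo:unif} in Section~\ref{sec:upper}. Section~\ref{sec:lower} constructs the extremal lattices for Theorem~\ref{theo:all}. Section~\ref{sec:examples} gives the simpler extremal lattices for Theorems~\ref{theo:refl} and~\ref{theo:unif}, and the proof of Theorem~\ref{theo:conj}. The last four of these sections depend only on Section~\ref{sec:prel}.

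\subsection*{Basic Notations}
We write $g$ for $g_{max}$, and $e_0,\dots,e_n$ for the standard basis of $\Z^{n+1}$. The \emph{corank} of a point $D$ is $\crk(D)=\deg(D)-r(D)$. For a subset $S$ of an abelian group, $kS$ is the set of sums of $k$ elements of $S$, with $0S=\{0\}$, and $\#S$ is the cardinality of $S$.

\section{Preliminaries}\label{sec:prel}

\subsection{The Picard Group and its Sumsets}\label{sec:dict}
Let $T=A_n/L$, a finite abelian group. Let $a_i\in T$ be the class of $e_i-e_0$, and put $S=\{a_0,\dots,a_n\}$. This set contains $0$ and generates $T$. The \emph{length} of $x\in T$ is $\|x\|=\min\{k\ge0: x\in kS\}$. In general $\|-x\|\ne\|x\|$.

We identify the class of a point $D$ of degree $d$ with the pair $(x,d)$, where $x\in T$ is the class of $D-de_0$. The effective points of degree $k$ represent exactly the pairs $(x,k)$ with $x\in kS$. Hence $(x,d)$ is winning if and only if $\|x\|\le d$, and for $0\le j\le d$,
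\begin{equation}\label{eq:rank}
r(x,d)\geq j\quad\Longleftrightarrow\quad x-jS\subseteq (d-j)S .
\end{equation}
Call $x$ a \emph{local maximum} if $\|x+a\|\le\|x\|$ for all $a\in S$. The classes in $\N$ are the pairs $(x,\|x\|-1)$ with $x$ a local maximum. In particular $g=\max_{x\in T}\|x\|$, every point of degree at least $g$ is winning, and every losing point is dominated by a point of $\N$.

Conversely, take any list $a_0=0,a_1,\dots,a_n$ of elements generating a finite abelian group $T$, repetitions allowed. It arises in this way from the lattice $\{z\in A_n:\sum z_ia_i=0\}$. All our extremal lattices are specified by such lists.

The following standard facts are immediate from the definition of the rank.

\begin{lemm}\label{lem:basic}
\begin{itemize}
\item[(i)] If $E\geq0$, then $r(D)\le r(D+E)\le r(D)+\deg(E)$.
\item[(ii)] If $D$ and $D'$ are winning, then $r(D+D')\geq r(D)+r(D')$.
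\item[(iii)] If $D$ is winning, then $0\le\crk(D)\le g$.
\end{itemize}
\end{lemm}

\subsection{A Clifford Inequality for All Lattices}
For graphs, Clifford's inequality is deduced from the Riemann-Roch formula~\cite{BN}. Counting gives it for every lattice.

\begin{prop}\label{prop:clifford}
If $D$ is winning and $\crk(D)<g$, then $r(D)\le\crk(D)$, that is, $r(D)\le\frac12\deg(D)$.
\end{prop}

\begin{proof}
We have $kS\subseteq(k+1)S$, and equality forces $kS=T$. So $\#(kS)<\#((k+1)S)$ for $k<g$. Put $j=r(D)$ and $u=\crk(D)$. By~\eqref{eq:rank}, a translate of $-jS$ lies in $uS$, so $\#(jS)\le\#(uS)$. As $u<g$, this gives $j\le u$.
\end{proof}

\subsection{The Range of $F_K$}
The first half of the next proposition is a form of the reduction to extremal points used in~\cite{BN,AM}.

\begin{prop}\label{prop:window}
Let $K\in\Z^{n+1}$, and let $u,U$ be integers with $u+U=\deg(K)$. The following are equivalent.
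\begin{itemize}
\item[(a)] $u\le F_K(D)\le U$ for all $D\in\Z^{n+1}$.
\item[(b)] $F_K(\nu)\le U$ for all $\nu\in\N$.
\item[(c)] $U\geq g-1$, and $K-D$ is winning for every winning point $D$ with $\crk(D)\le u$.
\end{itemize}
\end{prop}

\begin{proof}
By~\eqref{eq:sym}, (a) is equivalent to $F_K\le U$. For a losing point $M$ we have
\begin{equation}\label{eq:losing}
F_K(M)=r(K-M)+1+\deg(M)=u+U+1-\crk(K-M).
\end{equation}
Given $D$, choose $E\geq0$ of degree $r(D)+1$ such that $M=D-E$ is losing, and then $\nu\in\N$ with $\nu\geq M$. Lemma~\ref{lem:basic}(i) and~\eqref{eq:losing} give $F_K(D)\le F_K(M)\le F_K(\nu)$. So (a) and (b) are equivalent, and both say that $F_K(M)\le U$ for all losing $M$. By~\eqref{eq:losing}, this means that
\begin{equation}\label{eq:dominate}
K-D\text{ is winning whenever }\crk(D)\le u .
\end{equation}
If (b) holds, a point $\nu\in\N$ of degree $g-1$ gives $U\ge F_K(\nu)\geq g-1$, and (c) follows. Conversely, assume (c), and let $D$ be losing with $\crk(D)\le u$. Then $\deg(D)\le u-1$, so $\deg(K-D)\geq U+1\geq g$ and $K-D$ is winning. Thus~\eqref{eq:dominate} holds.
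\end{proof}

Since $\N$ is finite modulo $L$, the function $F_K$ is bounded. Taking $u=-1$ and $U=g-1$ in (c) gives the elementary bound $\delta(L)\le g$. All our lower bounds come from the following consequence.

\begin{coro}\label{coro:test}
Let $0\le\Delta\le g$ be an integer. Suppose that for every integer $u$ with $g-\Delta\le u\le g-1$ and every $y\in T$, there are $x\in T$ and $j\geq0$ such that
\[x-jS\subseteq uS\qquad\text{and}\qquad j+\|y-x\|\geq u+\Delta .\]
Then $\delta(L)\geq\Delta$.
\end{coro}

\begin{proof}
Fix $K$, and put $u=\min F_K$ and $U=\max F_K$. By~\eqref{eq:sym} we can write $K=(y,u+U)$, and condition (c) holds. So $U\geq g-1$. Also $u\le g-1$: otherwise, by Lemma~\ref{lem:basic}(iii), $K-D$ would be winning for all $D$ of large degree.

If $u<g-\Delta$, then $U-u\geq\Delta$. If not, take $x$ and $j$ as in the statement. By~\eqref{eq:rank}, the point $D=(x,u+j)$ has rank at least $j$, hence corank at most $u$. Therefore $K-D=(y-x,U-j)$ is winning, and $U\geq j+\|y-x\|\geq u+\Delta$.
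\end{proof}

\section{Riemann-Roch Inequality for Reflection Invariant Sub-Lattices}\label{sec:refl}

We prove the inequality of Theorem~\ref{theo:refl}. In~\cite{AM} the canonical point is an extreme one among the sums $\nu+\bar\nu$. We take instead an intermediate point, which need not lie on the line~\eqref{eq:refl}.

\subsection*{Construction of a Canonical Point}
Let $Z$ be as in~\eqref{eq:refl}. Starting from $Z$, add $e_0,e_1,\dots,e_n,e_0,\dots$ one at a time, and extend this sequence periodically in the negative direction. We obtain a totally ordered set which contains $Z+\Z\one$ and has one point of each degree. Let $K$ be its point of degree $g_{min}+g_{max}-2$. Then $K$ is comparable with every sum $\nu+\bar\nu$.

\subsection*{Proof of the Inequality}
By Proposition~\ref{prop:window}, it is enough to show that $F_K(\nu)\le g_{max}-1$ for all $\nu\in\N$. If $K\le\nu+\bar\nu$, then $K-\nu\le\bar\nu$ is losing, and
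\[F_K(\nu)=\deg(\nu)\le g_{max}-1 .\]
Otherwise $K-\nu=\bar\nu+E$ with $E\geq0$. Then $r(K-\nu)+1\le\deg(E)$ by Lemma~\ref{lem:basic}(i), and
\[F_K(\nu)\le\deg(E)+\deg(\nu)=\deg(K)-\deg(\bar\nu)\le g_{max}-1 .\]
Hence $g_{min}-1\le F_K\le g_{max}-1$. If $\nu\in\N$ has degree $g_{max}-1$, the upper bound is attained at $\nu$ by~\eqref{eq:losing}, and the lower bound at $K-\nu$ by~\eqref{eq:sym}.\qed

\section{Riemann-Roch Inequality for Arbitrary Sub-Lattices}\label{sec:upper}

In this section $g\geq1$. With no symmetry available, we build the canonical point from a point of large rank and small degree.

\subsection{A Family of Canonical Points}
For integers $0\le u\le g-1$ and $j\geq0$, define
\[\sigma(u)=\max\{r(D): D\text{ winning},\ \crk(D)\le u\},\qquad c(j)=\min\{\crk(D): r(D)\geq j\}.\]
The numbers $j+c(j)$ form the gonality sequence of $L$. The definitions, Lemma~\ref{lem:basic} and Proposition~\ref{prop:clifford} give
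\begin{equation}\label{eq:sigmac}
0\le\sigma(u)\le u,\qquad c(j)\le g,\qquad c(2j)\le2c(j),\qquad c(j)\le u\iff\sigma(u)\geq j .
\end{equation}

\begin{prop}\label{prop:family}
For every $0\le u\le g-1$, we have
\[\delta(L)\le\max\{g-1,\ \sigma(u)+c(u)\}-u .\]
\end{prop}

\begin{proof}
Take a point of rank at least $u$ and corank $c(u)$. Subtracting a non-negative multiple of $e_0$, we obtain a point $K_1$ of degree $u+c(u)$ with $r(K_1)\geq u$. Put
\[U=\max\{g-1,\ \sigma(u)+c(u)\},\qquad K=K_1+(U-c(u))\,e_0 ,\]
so that $\deg(K)=u+U$. We verify condition (c) of Proposition~\ref{prop:window}.

Let $D$ be winning with $\crk(D)\le u$, and put $j=r(D)$. Then $j\le\sigma(u)\le U-c(u)$. The point $D-je_0$ is equivalent to an effective point $E$, of degree $\crk(D)\le u$. Hence
\[K-D\ \sim\ (K_1-E)+(U-c(u)-j)\,e_0 .\]
The first summand is winning because $r(K_1)\geq u$, and the second is effective.
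\end{proof}

\subsection{The Upper Bound in Theorem~\ref{theo:all}}
Put $m=\lceil5g/8\rceil$, $p=g-m$ and $t=m-p$. Then $p\ge0$, $t\geq1$ and $g=2p+t$. The inequality $8m\geq5g$ becomes $3t\geq2p$.

Suppose that $\delta(L)\geq m$. For $u\geq p$ we have $g-1-u<m$, so Proposition~\ref{prop:family} yields
\begin{equation}\label{eq:star}
\sigma(u)\ \geq\ u+m-c(u)\qquad\text{for } p\le u\le g-1 .
\end{equation}
We apply~\eqref{eq:star} five times, using~\eqref{eq:sigmac} at each step.
\begin{enumerate}
\item Take $u=2p\le g-1$. Then $\sigma(2p)\geq2p+m-g=p$, so $c(p)\le2p$.
\item Take $u=p$. Then $\sigma(p)\geq p+m-2p=t$. So $t\le p$ and $c(t)\le p$, whence $c(2t)\le2p$.
\item Take $u=2t$, which satisfies $p\le2t\le2p$. Then $\sigma(2t)\geq2t+m-2p=3t-p\geq p$, so $c(p)\le2t$.
\item Take $u=p$. Then $\sigma(p)\geq p+m-2t=2p-t\geq p$, so $c(p)\le p$.
\item Take $u=p$ once more. Then $\sigma(p)\geq m>p$.
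\end{enumerate}
This contradicts $\sigma(p)\le p$. Hence $\delta(L)\le m-1$.\qed

\subsection{The Upper Bound in Theorem~\ref{theo:unif}}
Let $L$ be uniform, and put $j=\sigma(g-1)$. Proposition~\ref{prop:family} with $u=g-1$ gives $\delta(L)\le j+1$.

Next take a point of rank $j$ and corank at most $g-1$. Adding a non-negative multiple of $e_0$, we obtain a point $K$ of degree $j+g-1$ with $r(K)\geq j$. For $\nu\in\N$, the point $K-\nu$ has degree $j$. If it were equivalent to an effective point $E$, then $\nu\sim K-E$ would be winning. So $K-\nu$ is losing and $F_K(\nu)=g-1$. By Proposition~\ref{prop:window}, we get $j\le F_K\le g-1$, and so $\delta(L)\le g-1-j$.

Adding the two bounds gives $2\delta(L)\le g$.\qed

\section{Sub-Lattices of Maximum Defect}\label{sec:lower}

We now prove that the bound of Theorem~\ref{theo:all} is attained. For $g=1$ the bound is $0$, and $T=S=\Z/2$ is an example. So fix $g\geq2$.

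To apply Corollary~\ref{coro:test}, we need many elements $x$ with $x-jS\subseteq sS$, and no unwanted short relations between them. One could adjoin new generators to express each element of $x-jS$, but then $S$ grows and the process never ends. We stop it by indexing generators with trees of bounded height, whose tags exclude short cycles. The difficulty resembles that of building finite digraphs of large girth in which every small set of vertices is dominated. Such digraphs were obtained in~\cite{AHLNVW} from a theorem of Haight~\cite{Ha}. Our construction is direct and uses neither result.

\subsection{Numerical Parameters}
Put
\[\Delta=\lceil5g/8\rceil-1,\qquad p=g-\Delta,\qquad \tau=\Delta-p+1 .\]
Then $p\ge 1$, and $8\Delta<5g$ gives $3\Delta+1\le5p$. Consequently $\Delta<2p$ and
\begin{equation}\label{eq:tau}
\tau\le p,\qquad \tau\le2(2p-\Delta).
\end{equation}
A \emph{size} is an integer $s$ with $p\le s\le g-1$. For a size $s$, define
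\[\gamma(s)=\min\bigl\{p,\ \max\{2p-\Delta,\ s-p+1\}\bigr\},\qquad j(s)=s-\gamma(s),\qquad v(s)=\Delta+\gamma(s).\]
Then
\begin{equation}\label{eq:v}
0\le j(s)<s,\qquad j(s)+v(s)=s+\Delta,\qquad v(s)=\min\bigl\{g,\ \max\{2p,\ s+\tau\}\bigr\}.
\end{equation}

\begin{lemm}\label{lem:arith}
Let $s_1,\dots,s_l$ be sizes, not necessarily distinct, with $\sum j(s_i)\geq p$. Then $\sum s_i\geq2p$ and $\sum\gamma(s_i)\geq\tau$.
\end{lemm}

\begin{proof}
If $l\geq2$, then $\sum s_i\geq2p$, and $\sum\gamma(s_i)\geq2\min\{p,2p-\Delta\}\geq\tau$ by~\eqref{eq:tau}. If $l=1$, then $\gamma(s_1)\le s_1-p$. By the definition of $\gamma$, this forces $\gamma(s_1)=p$. So $s_1\geq2p$ and $\gamma(s_1)\geq\tau$.
\end{proof}

\subsection{Trees and Generators}
Put $h=2g$. For each size $s$, take a set $X_s$ of $g^{h+3}+1$ \emph{colours}, and let $X$ be the disjoint union of these sets. Take also a set $\Theta$ of $g^{h+1}$ \emph{tags}.

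We define finite sets $\Tr_d$ of \emph{trees} by induction. The set $\Tr_0$ contains only the empty tree $\circ$. The set $\Tr_{d+1}$ consists of $\circ$ and all tuples
\[w=(x,\theta;\,w_1,\dots,w_{j(s)}),\qquad s\text{ a size},\quad x\in X_s,\quad\theta\in\Theta,\quad w_i\in\Tr_d .\]
We view $w$ as a rooted tree whose root has colour $x$ and tag $\theta$, and whose \emph{children} are the trees $w_i$. We write $s(w)=s$ and $j(w)=j(s)$, and let $m(w',w)$ be the number of indices $i$ with $w_i=w'$. The root has depth $0$. A tree in $\Tr_d$ has fewer than $g^d$ nodes, all of depth less than $d$. The \emph{truncation} $w|_d\in\Tr_d$ is obtained by replacing all subtrees rooted at depth $d$ by $\circ$. Thus the children of $w|_{d+1}$ are the trees $w_i|_d$.

A \emph{rule} is a non-empty tree in $\Tr_{h+1}$ whose root tag occurs at no other node. Let $\Gamma$ be the free abelian group on the symbols $[x]$ for $x\in X$, and $[w]$ for non-empty $w\in\Tr_h$. Put $[\circ]=0$. To a rule $q=(x,\theta;w_1,\dots,w_j)$ we attach the element
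\[\rho_q=[x]-s(q)\,[\,q|_h\,]-\sum_{i=1}^{j}[w_i] .\]
Define the finite set
\[B=\bigl\{\,[w]+\varepsilon\rho_q\ :\ w\in\Tr_h,\ q\text{ a rule},\ \varepsilon\in\{-1,0,1\}\,\bigr\}\subset\Gamma .\]
It contains $0$.

\begin{lemm}\label{lem:closure}
If $x\in X_s$, then $[x]-j(s)B\subseteq sB$.
\end{lemm}

\begin{proof}
Put $j=j(s)$, and let $b=\sum_{i=1}^{j}([w_i]+\varepsilon_i\rho_{q_i})\in jB$. The trees $w_i$ have fewer than $g^{h+1}$ nodes in total, so some tag $\theta$ occurs in none of them. Then $q=(x,\theta;w_1,\dots,w_j)$ is a rule, and
\[[x]-b=s\,[\,q|_h\,]+\rho_q-\sum_{i=1}^j\varepsilon_i\rho_{q_i}.\]
There are at most $j+1\le s$ terms $\pm\rho$, so we can attach each to a different copy of $[\,q|_h\,]$.
\end{proof}

\subsection{Absence of Short Relations}
We say that a colour $x$ \emph{occurs} in $y\in\Gamma$ if $y$ has a non-zero coefficient on $[x]$, or on some $[w]$ such that $w$ has a node of colour $x$.

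\begin{lemm}\label{lem:key}
Let $x\in X_s$, and let $y\in\Gamma$ be an element in which $x$ does not occur. If $y-[x]\in kB$ with $0\le k\le g-1$, then $k\geq\max\{2p,\ s+\tau\}$.
\end{lemm}

\begin{proof}
Write
\[y-[x]=\sum_{w\in\Tr_h}\beta_w[w]+\sum_{q\text{ a rule}}\lambda_q\rho_q,\qquad\beta_w\geq0,\quad\sum\beta_w\le k,\quad\sum|\lambda_q|\le k,\]
with integer coefficients. For $w\in\Tr_d$, let $\lambda^d(w)$ be the sum of the $\lambda_q$ with $q|_d=w$, and let $\beta^d(w)$ be the sum of the $\beta_{w'}$ with $w'|_d=w$.

The coefficient of $[x]$ shows that the $\lambda_q$ with root colour $x$ add up to $-1$. Now let $1\le d\le h$, and let $w\in\Tr_d$ have a node of colour $x$. Every $w'\in\Tr_h$ with $w'|_d=w$ also has such a node, so $y$ has coefficient zero on $[w']$. Adding these equations gives
\begin{equation}\label{eq:level}
\beta^d(w)=s(w)\,\lambda^d(w)+\sum_{q\in\Tr_{d+1}}m(w,q)\,\lambda^{d+1}(q).
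\end{equation}

Let $P_d$ be the support of $\lambda^d$. Each element of $P_d$ is the truncation of an element of $P_{d+1}$, so $\#P_d\le\#P_{d+1}\le k$. As $k<g$, there is a $d$ with $g\le d\le 2g=h$ and $\#P_d=\#P_{d+1}$. Fix this $d$, and write $P=P_{d+1}$ and $\lambda=\lambda^{d+1}$. Truncation is then a bijection $P\to P_d$, and $\lambda^d(q|_d)=\lambda(q)$ for $q\in P$.

Make $P$ a multi-digraph by drawing $m(q'|_d,q)$ arcs from $q$ to $q'$. Since the truncations $q'|_d$ are distinct, at most $j(q)$ arcs leave $q$.

\begin{claim}\label{claim:acyclic}
The digraph $P$ is acyclic. If there is a directed path from $q$ to $q'$, then the root colour of $q'$ is the colour of a node of $q|_d$.
\end{claim}

Consider a directed walk of length $l$ from $q$ to $q'$, where $1\le l\le d-1$. By induction on $l$, the tree $q'|_{d+1-l}$ is the subtree of $q$ rooted at some node of depth $l$. This node has the colour and tag of the root of $q'$, and it survives in $q|_d$. Paths and cycles in $P$ have length at most $\#P\le d-1$, so the second assertion follows. A cycle through $q$ would repeat the root tag of $q$ at positive depth. This is impossible, because $q$ is a truncation of a rule. The claim is proved.

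\medskip
Choose $q_0\in P$ with root colour $x$ and $\lambda(q_0)<0$. Let $Y$ be the set of vertices from which $q_0$ can be reached, including $q_0$. Every arc entering $Y$ starts in $Y$. By Claim~\ref{claim:acyclic}, equation~\eqref{eq:level} applies to $w=q|_d$ for each $q\in Y$. It gives
\begin{equation}\label{eq:b}
b(q):=s(q)\lambda(q)+\sum_{q'\to q}\lambda(q')\ \geq\ 0\quad(q\in Y),\qquad\qquad\sum_{q\in Y}b(q)\le k ,
\end{equation}
where the sum defining $b(q)$ runs over the arcs entering $q$. Call a vertex \emph{positive} or \emph{negative} according to the sign of $\lambda$.

\begin{claim}
We have $k\geq2p$.
\end{claim}

By acyclicity, there is a negative vertex $q_1\in Y$ which cannot be reached from any other negative vertex. Let $W\subseteq Y$ be the set of vertices other than $q_1$ from which $q_1$ can be reached. They are all positive, and every arc entering $W\cup\{q_1\}$ starts in $W$. Summing~\eqref{eq:b} over $W$, and then using $b(q_1)\geq0$, we get
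\[k\geq\sum_{q\in W}s(q)\lambda(q),\qquad\qquad\sum_{q\in W}j(q)\lambda(q)\geq s(q_1)\geq p .\]
Apply Lemma~\ref{lem:arith} to the sizes $s(q)$, $q\in W$, each repeated $\lambda(q)$ times. The claim follows.

\begin{claim}
We have $k\geq s+\tau$.
\end{claim}

Let $Y_+$ and $Y_-$ be the sets of positive and negative vertices of $Y$, and put
\[M_\pm=\sum_{q\in Y_\pm}s(q)|\lambda(q)|,\qquad J_+=\sum_{q\in Y_+}j(q)\lambda(q).\]
Summing $b(q)\geq0$ over $Y_-$ gives $J_+\geq M_-\geq s\geq p$. So $M_+-J_+\geq\tau$ by Lemma~\ref{lem:arith}. By acyclicity, no arc goes from $q_0$ to a vertex of $Y$. Summing~\eqref{eq:b} over $Y_+$ therefore gives
\[k\ \geq\ M_+-\sum_{q\in Y_-\setminus\{q_0\}}j(q)|\lambda(q)|\ \geq\ M_+-(M_--s)\ \geq\ s+M_+-J_+\ \geq\ s+\tau .\]
This proves the claim and the lemma.
\end{proof}

\subsection{End of the Proof of Theorem~\ref{theo:all}}
We first pass to a finite group. Let $\bar\Gamma=\Gamma/\ell\Gamma$, and denote reduction modulo $\ell$ by a bar. Choose $\ell$ so large that reduction is injective on the finite set $\{[x]:x\in X\}+(g-1)B$, and that $(g-1)\bar B\neq\bar\Gamma$.

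\begin{lemm}\label{lem:few}
For each $y\in\bar\Gamma$ and each size $s$, at most $g^{h+2}$ colours $x\in X_s$ satisfy
\[y-\overline{[x]}\in(v(s)-1)\bar B .\]
\end{lemm}

\begin{proof}
Suppose that $x_0$ is such a colour, and lift $y$ to $\tilde y=[x_0]+b_0$ with $b_0\in(v(s)-1)B$. Recall that $v(s)\le g$. For any such colour $x$, the choice of $\ell$ gives $\tilde y-[x]\in(v(s)-1)B$ in $\Gamma$. By Lemma~\ref{lem:key} and~\eqref{eq:v}, the colour $x$ occurs in $\tilde y$. But $b_0$ involves at most $g-1$ trees of $\Tr_h$ and at most $g-1$ rules. So at most $1+(g-1)(g^h+g^{h+1})\le g^{h+2}$ colours occur in $\tilde y$.
\end{proof}

It remains to make the max-genus equal to $g$ without creating shorter relations. For this we use a repetition code. Let $T=\bar\Gamma^{\,g}$, and let $\iota:\bar\Gamma\to T$ be the diagonal embedding. Let $V_k\subseteq T$ be the set of vectors with at most $k$ non-zero coordinates. Put
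\[S=\iota(\bar B)+V_1,\qquad\text{so that}\qquad kS=\iota(k\bar B)+V_k .\]
Then $0\in S$ and $gS=T$. Let $L$ be the lattice defined by $(T,S)$ as in Section~\ref{sec:dict}. We observe that
\begin{equation}\label{eq:coord}
\text{if $k<g$, every element of $kS$ has a coordinate in $k\bar B$.}
\end{equation}
In particular $\iota(y)$ has length $g$ when $y\notin(g-1)\bar B$. Hence $g_{max}=g$.

We verify the hypothesis of Corollary~\ref{coro:test}. Let $g-\Delta\le s\le g-1$, so that $s$ is a size, and let $y=(y_1,\dots,y_g)\in T$. Since $\#X_s>g\cdot g^{h+2}$, Lemma~\ref{lem:few} provides a colour $x\in X_s$ with $y_i-\overline{[x]}\notin(v(s)-1)\bar B$ for all $i$. Put $\xi=\iota(\overline{[x]})$. By~\eqref{eq:coord} we have $\|y-\xi\|\geq v(s)$, and so by~\eqref{eq:v}
\[j(s)+\|y-\xi\|\geq s+\Delta .\]
By Lemma~\ref{lem:closure} and the symmetry of $V_{j(s)}$,
\[\xi-j(s)S\ \subseteq\ \iota(s\bar B)+V_{j(s)}\ \subseteq\ sS .\]
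Corollary~\ref{coro:test} now gives $\delta(L)\geq\Delta=\lceil5g/8\rceil-1$. Together with Section~\ref{sec:upper}, this proves Theorem~\ref{theo:all}.\qed

\section{Examples}\label{sec:examples}

\subsection{Reflection Invariant Lattices of Defect $g_{max}-g_{min}$}\label{sec:exrefl}
Let $2\le e\le k$ and $g=k+e$. Take
\[T=\Z/(g+1)\times\Z/(k+1),\qquad S=\{0,1\}^2 .\]
In the list of generators, take $(0,0)$ and $(1,1)$ each $e-1$ times, and $(1,0)$ and $(0,1)$ once each. Thus $n=2e-1$. If $H$ denotes the class $((1,1),2)$, then $\one\sim eH$.

For representatives $0\le x_1\le g$ and $0\le x_2\le k$, we have $\|(x_1,x_2)\|=\max\{x_1,x_2\}$. Every element $(g,x_2)$ is a local maximum. Suppose that $(x_1,x_2)$ is a local maximum with $x_1<g$. Adding $(1,0)$ shows that $x_1<x_2$, and adding $(0,1)$ then shows that $x_2=k$. Conversely, the elements $(x_1,k)$ with $x_1<k$ are local maxima. So the classes in $\N$ are
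\[\bigl((g,x_2),\,g-1\bigr)\quad(0\le x_2\le k)\qquad\text{and}\qquad\bigl((x_1,k),\,k-1\bigr)\quad(0\le x_1\le k-1).\]
Hence $g_{max}=g$ and $g_{min}=k$. The map $\nu\mapsto\deg(\nu)H-\nu$ preserves each of the two families, and $(g-1)H\sim(k-1)H+\one$. So~\eqref{eq:refl} holds with $Z$ in the class $(k-1)H$, and the lattice is reflection invariant.

Let $k\le u\le g-1$ and $y\in T$. Then $uS=\{0,\dots,u\}\times\Z/(k+1)$, so every $x=(u,x_2)$ satisfies $x-uS\subseteq uS$. Choose $x_2$ so that the second coordinate of $y-x$ is $k$. Then $u+\|y-x\|\geq u+k\geq u+e$. Corollary~\ref{coro:test} gives $\delta(L)\geq e$, which completes the proof of Theorem~\ref{theo:refl}.\qed

\begin{rema}
The two families above contain $k+1$ and $k$ classes. Hence no choice of partners makes $\nu+\bar\nu$ constant, and the earlier results for constant sums~\cite{AM,MS} do not apply to these lattices.
\end{rema}

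\subsection{Uniform Lattices of Defect $\lfloor g/2\rfloor$}
In $\Z/7$ with generators $S_0=\{0,1,2,4\}$, the elements of $C=\{3,5,6\}$ have length two, and they are the only local maxima. No $y\in\Z/7$ satisfies $y-C=C$. Indeed, summing the elements of both sides would give $y=0$, whereas $-C=\{1,2,4\}$. So for every $y$ there is an $x\in S_0$ with $y-x\in C$.

Write $g=2N+\epsilon$ with $\epsilon\in\{0,1\}$, and let $T=(\Z/7)^N\times(\Z/2)^\epsilon$. Let $S$ be the union of a copy of $S_0$ in each factor $\Z/7$ and, if $\epsilon=1$, of the factor $\Z/2$. The length of an element is the sum of the lengths of its coordinates. So every local maximum has length $g$, and the lattice is uniform of genus $g$.

Let $N+\epsilon\le u\le g-1$ and $y\in T$. Choose $x\in T$ with all coordinates of length at most one and with $\|y-x\|=g$. Put $j=u-N-\epsilon$. Subtracting $j$ generators from $x$ changes at most $j$ coordinates, and every coordinate has length at most two. Hence $x-jS\subseteq(N+\epsilon+j)S=uS$, while $j+\|y-x\|=u+N$. Corollary~\ref{coro:test} gives $\delta(L)\geq N$, which completes the proof of Theorem~\ref{theo:unif}.\qed

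\subsection{A Riemann-Roch Lattice which does not Come from a Regular Digraph}
We prove Theorem~\ref{theo:conj}. Let $L$ be the lattice in its statement, and define $\phi:\Z^4\to(\Z/3)^2$ by $\phi(z)=(z_0-z_1,\,z_2-z_3)$. Two points of equal degree are equivalent if and only if they have the same image under $\phi$. The images of the $e_i$ form the set $\Phi=\{(\pm1,0),(0,\pm1)\}$.

Since $\Phi+\Phi=(\Z/3)^2$, all points of degree at least two are winning. A point $D$ of degree one is losing if and only if $\phi(D)\notin\Phi$. A losing point $D$ of degree zero is not maximal. Otherwise $\Phi$ would be invariant under translation by $\phi(D)\neq0$, which is impossible as $3$ does not divide $\#\Phi$. Points of negative degree are not maximal either, since only one class of degree zero is winning. Thus
\[\N=\{D:\deg(D)=1,\ \phi(D)\notin\Phi\}.\]
This set is preserved by $\nu\mapsto e_0+e_1-\nu$. So $L$ is uniform of genus two and reflection invariant, and it has a Riemann-Roch formula by Theorem~\ref{theo:AM}.

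Suppose that $L$ is spanned by the rows $R_i=d_ie_i-\sum_{j\neq i}b_{ij}e_j$ of the Laplacian of a regular digraph. Here $b_{ij}$ is the number of arcs from $i$ to $j$, and $d_i=\sum_jb_{ij}=\sum_jb_{ji}$. As $L$ has full rank, no vertex is isolated, so $d_i\geq1$. The four elements of $\Phi$ are distinct, and no three distinct ones add up to zero. So $\phi(R_i)=0$ excludes $d_i=1$ and $d_i=2$. The digraph therefore has at least $12$ arcs. In one of the orders $0,1,2,3$ and $3,2,1,0$, which we denote by $\prec$, at least $6$ arcs go forward.

Define $D$ by $D_i=\sum_{j\prec i}b_{ji}-1$, so that $\deg(D)\geq2$. We show that $D$ is losing, by the argument of~\cite[Section 6.1]{AM}. Let $f\in\Z^4$, and let $i$ be the first vertex in the order $\prec$ at which $f$ is minimal. The $i$-th coordinate of $D+\sum_jf_jR_j$ is
\[D_i+\sum_{j\neq i}(f_i-f_j)\,b_{ji}\ \le\ D_i-\sum_{j\prec i}b_{ji}=-1 .\]
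So $D$ is a losing point of degree at least two, a contradiction.\qed

\section{Concluding Remarks}

\subsection{Strongly Connected Digraphs}
The Laplacian lattice of a strongly connected digraph has full rank in $A_n$, and by~\cite{PPW} every full-rank sub-lattice arises in this way. So Theorem~\ref{theo:all} is a Riemann-Roch inequality for chip-firing on all strongly connected digraphs, and it is optimal in that class.

\subsection{Fixed Dimension}
The dimension of the lattices in Section~\ref{sec:lower} grows very quickly with $g$. On the other hand, the defect depends only on the pair $(T,S)$, and not on the multiplicities of the generators. So Section~\ref{sec:exrefl}, with $e=\lfloor g/2\rfloor$, gives lattices of max-genus $g\geq4$ and defect $\lfloor g/2\rfloor$ in every dimension $n\geq3$. For fixed $n\geq3$, the best asymptotic constant therefore lies between $1/2$ and $5/8$. We have not determined it.

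\begin{question}
For fixed $n\geq3$, what is the upper limit of $\delta(L)/g_{max}$ over full-rank sub-lattices of $A_n$, as $g_{max}$ tends to infinity?
\end{question}

\subsection{Reflection Invariant Lattices of Small Min-Genus}
Our examples show that the bound $g_{max}-g_{min}$ is optimal when $g_{max}\le2g_{min}$. For $g_{min}\le\frac38g_{max}$, Theorem~\ref{theo:all} gives a better bound. We do not know the exact maximum in the range $g_{min}<\frac12g_{max}$.

\begin{question}
Is there a reflection invariant lattice with $\delta(L)>g_{max}/2$?
\end{question}

\end{document}
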